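# FORMALITY OF POLYDIFFERENTIAL OPERATORS WITHOUT COMPACTIFICATIONS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We give an elementary proof of Kontsevich's formality theorem [Ko1, 4.6.2] for an arbitrary smooth manifold. Informally, the theorem says that polyvector fields and polydifferential operators have the same deformation theory. Its best known consequence is that every Poisson structure can be quantized.

The core of the original proof is a family of quadratic relations between integrals over configuration spaces. They come from the Stokes formula on a compactification with corners. Here they come from the fact that *a convex sector in a plane has two sides*.

Kontsevich's angle is the difference of the arguments of two linear functions of the configuration. Prescribing the values of such arguments gives linear equations. Their solutions form a ray in the case of a weight, and a plane sector in the case of a relation. Averaging over the prescribed values proves both the convergence of the integrals and the relations. From analysis we need only Sard's theorem, the theorems of Fubini and of change of variables, and the degree of a proper map.

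### 0.1. Content of the paper

Section 1: definitions and the statement of the theorem.

Section 2: integrals of angle forms as mean numbers of solutions of linear systems, and a vanishing lemma.

Section 3: the relations, with their signs. This is the main step.

Section 4: the universal formula for the formal affine space.

Section 5: general manifolds, and star-products.

### 0.2. Earlier work

The established proofs are of two kinds. Those following Tamarkin ([T], [DTT]) rest on Deligne's conjecture, together with Etingof–Kazhdan quantization or the formality of the little discs operad. Those following Kontsevich ([Ko1], [AMM], [D], and the logarithmic version [ARTW]) need compactified configuration spaces. One must build charts indexed by trees (cf. [S]), control the forms near the corners, and orient the faces. None of these ingredients is used below. The compactification and the Stokes formula are replaced by one dimension count, in 3.2.

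The formula of Section 4 and its properties in 4.4 are Kontsevich's. The lemma in 2.2 is also his, and its proof is essentially Khovanskii's [Kh]. Weights were studied as degrees of maps by Polyak [P].

The idea of deriving quadratic identities from the two ends of a family of graphs with fixed slopes is due to Gaiotto, Moore and Witten [GMW], who used it for webs in the plane and the half-plane. It was applied to Feynman graphs in [BGKWY]; compare also [Ko2]. The sequel [GKW] treats regularized Feynman integrals and discusses deformation quantization as an example. Our contribution is to apply this idea directly to Kontsevich's integrals, by splitting each edge into a direct and a reflected one, and to obtain a complete proof in this way.

Section 5 shortens the globalization of [Ko1], [CFT] and [D]. We work throughout with Maurer–Cartan elements, as suggested in [Ko1, 4.5.2] and developed in [H].

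## 1. Formality

### 1.1. Polyvector fields and polydifferential operators

Let $X$ be a smooth manifold of dimension $d$. For $k\ge -1$ put $T^k_{poly}(X)=\Gamma(X,\wedge^{k+1}T_X)$. In coordinates $y_\nu$ we write $\psi_\nu$ for $\partial/\partial y_\nu$, regarded as a variable of degree 1. The differential is zero, and the Schouten bracket is
$$[\alpha,\beta]=\alpha\bullet\beta-(-1)^{|\alpha||\beta|}\beta\bullet\alpha,\qquad \alpha\bullet\beta=\sum_\nu\bigl(\alpha\overleftarrow{\partial}_{\psi_\nu}\bigr)\,\partial_{y_\nu}\beta .$$
Here $|\alpha|=k$ for $\alpha\in T^k_{poly}$, and the arrow denotes the right derivative.

Let $D^k_{poly}(X)$ be the space of polydifferential operators of bounded order with $k+1$ arguments. If $\Psi$ has $l$ arguments, put
$$(\Phi\circ\Psi)(f_1,\dots,f_m)=\sum_{i+l+j=m}(-1)^{j(l-1)}\,\Phi\bigl(f_1,\dots,f_i,\Psi(f_{i+1},\dots,f_{i+l}),\dots,f_m\bigr).$$
The Gerstenhaber bracket is the graded commutator of $\circ$. The Hochschild differential is $\delta=[\mu,\cdot\,]$, where $\mu(f,g)=fg$. Finally, put
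$$\mathrm{hkr}(\xi_1\wedge\dots\wedge\xi_m)(f_1,\dots,f_m)=\frac1{m!}\det\bigl(\xi_a(f_b)\bigr).$$

The sign in $\circ$ is often written with $i$ in place of $j$. To pass to that convention, with the matching sign of the Schouten bracket, multiply the elements of degree $k$ in both algebras by $(-1)^{k(k-1)/2}$. This does not affect the theorem.

### 1.2. $L_\infty$-morphisms

A *test algebra* is a commutative differential graded (dg) algebra $\Lambda$ over $\mathbf R$, without unit, such that some power $\Lambda^r$ is zero. For a dg Lie algebra $\mathfrak g$, a *Maurer–Cartan (MC) element* of $\Lambda\otimes\mathfrak g$ is an element $x$ of degree 1 with $dx+\frac12[x,x]=0$. Tensor products obey the Koszul rule of signs.

An $L_\infty$-morphism $\mathcal U:\mathfrak g\to\mathfrak h$ is a morphism from the dg coalgebra $C(\mathfrak g)=\bigoplus_{n\ge1}\mathrm{Sym}^n(\mathfrak g[1])$ to $C(\mathfrak h)$. Equivalently, it is *a map from MC elements of $\Lambda\otimes\mathfrak g$ to MC elements of $\Lambda\otimes\mathfrak h$, natural in the finite-dimensional test algebra $\Lambda$.*

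Indeed, an MC element is the same as a morphism of dg coalgebras $\Lambda^*\to C(\mathfrak g)$. Moreover, $C(\mathfrak g)$ is the directed union of its finite-dimensional dg subcoalgebras, whose duals are test algebras. When $\Lambda^2=0$ the map is $\mathrm{id}\otimes\mathcal U_1$, and this determines the linear part $\mathcal U_1$.

### 1.3. Main theorem

**Theorem (Kontsevich).** *For every smooth manifold $X$ there is an $L_\infty$-morphism $\mathcal U:T_{poly}(X)\to D_{poly}(X)$ with $\mathcal U_1=\mathrm{hkr}$. It is a quasi-isomorphism.*

## 2. Integrals of angle forms

### 2.1. Counting solutions

Let $V\neq0$ be an oriented real vector space, and let $L_1,\dots,L_N:V\to\mathbf C$ be real-linear. For $\theta\in(\mathbf R/2\pi\mathbf Z)^N$ define real linear forms $a_e,b_e$ by
$$\exp(-\sqrt{-1}\,\theta_e)\,L_e=a_e+\sqrt{-1}\,b_e .$$
A *solution* is a non-zero $v\in V$ with $b_e(v)=0$ and $a_e(v)>0$ for all $e$, that is, with $\arg L_e(v)=\theta_e$. At a solution we have $d\arg L_e=b_e/a_e(v)$. By Sard's theorem, almost every $\theta$ therefore has the following property.

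**(G)** *If a solution exists, then $b_1,\dots,b_N$ are linearly independent, and hence $N\le\dim V-1$.*

Let $K\subset V$ be an open cone, and let $[K]$ be the manifold of rays in $K$ on which no $L_e$ vanishes. The form
$$\alpha=\bigwedge_{e=1}^N\frac{d\arg L_e}{2\pi}$$
descends to $[K]$. We orient $[K]$ by calling a top form $\eta$ positive at the ray of $v$ if $\rho\wedge\eta$ is positive on $V$. Here $\rho$ is any linear form with $\rho(v)>0$.

If $N\ne\dim V-1$, we put $\int_{[K]}\alpha=0$. If $N=\dim V-1$, the *sign* of a solution $v$ is the sign of $\rho\wedge b_1\wedge\dots\wedge b_N$.

**Lemma.** *Let $N=\dim V-1$. Then $\int_{[K]}\alpha$ converges absolutely. It equals the mean value over $\theta$ of the sum of the signs of the solution rays in $K$. For almost every $\theta$, no solution lies in a given proper subspace of $V$.*

**Proof:** The form $\alpha$ is the pullback of the normalized volume form of the torus under $(\arg L_e)_e$. By (G), for almost every $\theta$ the solutions lie on one line, so $\theta$ has at most two preimages. The Jacobian at a preimage has the sign of the solution. The change of variables formula gives the first two claims. The rays in a proper subspace form a null set, and so does their image in the torus. *Q.E.D.*

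### 2.2. A vanishing lemma

**Lemma.** *Let $r\ge1$, and let $L_0,\dots,L_{2r}$ be non-zero complex-linear forms on $V=\mathbf C^{r+1}$. Let $f_e$ be the restriction of $L_e$ to the hyperplane $\{L_0=1\}\simeq\mathbf C^r$. Then the integrals*
$$\int_{[V]}\ \bigwedge_{e=0}^{2r}d\arg L_e\qquad\text{and}\qquad\int_{\mathbf C^r}\ \bigwedge_{e=1}^{2r}d\arg f_e$$
*converge absolutely and vanish.*

**Proof:** A ray on which $L_0\ne0$ contains a unique point $\exp(\sqrt{-1}\varphi)z$ with $L_0(z)=1$. In these coordinates the first integrand is $d\varphi$ times the second. So the second integral converges absolutely by 2.1, and it is enough to show that it vanishes.

By the Cauchy–Riemann equations, $d\log|f_e|$ is the composition of $d\arg f_e$ with multiplication by $\sqrt{-1}$. This multiplication has real determinant 1, so $\bigwedge d\arg f_e=\bigwedge d\log|f_e|$.

If the linear parts of $f_1,\dots,f_{2r}$ have a non-zero common kernel, this form is zero. Otherwise the smooth map $(|f_e|^2)_e:\mathbf C^r\to\mathbf R^{2r}$ is proper. It is not surjective, so its degree is zero. Our form is the pullback of $\bigwedge dR_e/2R_e$ from the positive orthant, and almost every point has signed number of preimages zero. Change of variables finishes the proof. *Q.E.D.*

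## 3. The two sides of a sector

### 3.1. Configurations and clusters

Take vertices $1,\dots,n$ of the first type and $\bar1,\dots,\bar m$ of the second type, with $2n+m\ge2$. A configuration gives them positions $z_s\in\mathbf C$ and $z_{\bar a}=q_a\in\mathbf R$. Points may coincide.

Configurations modulo real translations form a vector space $V_{n,m}$ of dimension $2n+m-1$. It contains the open convex cone
$$K_{n,m}=\{\operatorname{Im}z_s>0\ \text{ for }1\le s\le n,\quad q_{a+1}-q_a>0\ \text{ for }1\le a<m\}.$$
We orient $V_{n,m}$ by the top form $o$ such that
$$\tau\wedge o=\bigwedge_s(d\operatorname{Re}z_s\wedge d\operatorname{Im}z_s)\wedge dq_1\wedge\dots\wedge dq_m. \tag{1}$$
Here $\tau$ is any linear form on $\mathbf C^n\times\mathbf R^m$ equal to 1 on the vector $(1,\dots,1)$. The orientation does not depend on the numbering of the vertices of the first type.

A *cluster* $c$ is of one of two kinds. Each cluster has an inner and an outer space.

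* An *interior* cluster is a set $S$ of at least two vertices of the first type. Put $V_{in}=K_{in}=\mathbf C^S/\mathbf C$, with the complex orientation. Let $V_{out}\simeq V_{n-|S|+1,\,m}$ be the subspace of $V_{n,m}$ where the points of $S$ coincide.

* A *boundary* cluster is a triple $(S,i,l)$ with $S\subset\{1,\dots,n\}$, $i,l\ge0$, $i+l\le m$ and $2|S|+l\ge2$. Its vertices are those of $S$ and $\overline{i+1},\dots,\overline{i+l}$. We require that some vertex lies outside it. Put $V_{in}=V_{|S|,l}$ and $K_{in}=K_{|S|,l}$. Let $V_{out}\simeq V_{n-|S|,\,m-l+1}$ be the subspace where the points of $c$ coincide and are real. The merged vertex has number $i+1$ among the vertices of the second type.

In both cases $V_{out}$ carries its own orientation and its own cone $K_{out}$. Forgetting the points outside $c$ gives an exact sequence
$$0\to V_{out}\to V_{n,m}\to V_{in}\to0 .$$

Let $s$ be a vertex of the first type and $t\neq s$ any vertex. We call $z_t-z_s$ a *direct* function and $z_t-\bar z_s$ a *reflected* function. Such a function is *inner* for $c$ if it vanishes on $V_{out}$. This means that $s,t\in c$, and that the function is direct if $c$ is interior. The other functions are *outer*. Inner functions descend to $V_{in}$, and outer functions are restricted to $V_{out}$.

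### 3.2. The relation

Let $L_1,\dots,L_N$ be direct or reflected functions on $V=V_{n,m}$, where $N=2n+m-3=\dim V-2$. For a cluster $c$, let $\alpha_{in}$ and $\alpha_{out}$ be the products of the forms $d\arg L_e/2\pi$ over the inner and the outer functions. Let $\mathrm{sh}(c)$ be the sign of the shuffle which puts the inner functions first. Put
$$\varepsilon(c)=1\ \text{ for interior }c,\qquad \varepsilon(S,i,l)=(-1)^{(l+1)(i+1)} .$$

**Theorem.**
$$\sum_c\varepsilon(c)\,\mathrm{sh}(c)\int_{[K_{in}]}\alpha_{in}\int_{[K_{out}]}\alpha_{out}=0 .$$

**Proof:** Call $c$ *balanced* if it has $\dim V_{in}-1$ inner functions, or equivalently $\dim V_{out}-1$ outer functions. Only balanced clusters contribute.

Choose $\theta$ so that (G) holds for each of the following finitely many systems:

* all the functions on $V$;
* the inner functions on each $V_{in}$;
* for each family of disjoint clusters, the functions which are outer for all of them, on the intersection of their spaces $V_{out}$.

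Require also that, for every balanced cluster, an outer solution gives distinct positions to the vertices remaining after the merging. By 2.1, almost every $\theta$ qualifies.

Let $P$ be the set of solutions in $K_{n,m}$. If $P$ is non-empty, then $\Pi=\{b_1=\dots=b_N=0\}$ is a plane. The set $P$ is cut out in $\Pi$ by a non-empty finite list of strict linear inequalities:
$$a_e>0,\qquad \operatorname{Im}z_s>0,\qquad q_{a+1}-q_a>0. \tag{2}$$
So $P$ is a sector, possibly a half-plane, and it has exactly two boundary rays. We call them its *sides*. If $P$ is empty, it has no sides.

We show that the sides correspond bijectively to triples consisting of a balanced cluster, an inner solution ray in $K_{in}$, and an outer solution ray in $K_{out}$.

#### 3.2.1. From a side to a cluster

Let $u\ne0$ lie on a side, and let $w\in P$. Group the vertices by their positions in $u$. Discard each group consisting of a single vertex of the second type, or of a single vertex with non-real position.

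The remaining groups are disjoint clusters $c_1,\dots,c_k$. For a group on the real line, $i$ is the number of points $q_a$ strictly to its left. Such a group cannot contain all the vertices, because $u\neq0$.

All points of $u$ lie in the closed upper half-plane, so $z_t=\bar z_s$ forces $z_t=z_s\in\mathbf R$. Hence $L_e(u)=0$ if and only if $L_e$ is inner for one of the $c_h$. One of the inequalities (2) becomes an equality at $u$, and therefore $k\ge1$.

Let $V_h$ be the inner space of $c_h$, and let $N_h$ be the number of its inner functions. Let $N_0$ be the number of the remaining functions, and let $F$ be the intersection of the outer spaces. Since the clusters are disjoint, $V/F\simeq\bigoplus_h V_h$.

The vector $u\in F$ is a solution for the $N_0$ remaining functions. If $N_h>0$, the image of $w$ in $V_h$ is a solution for the inner functions of $c_h$. So (G) gives
$$N_0\le\dim F-1,\qquad N_h\le\dim V_h-1,$$
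the second inequality being trivial if $N_h=0$. Adding these, we obtain
$$\dim V-2=N\le\dim V-1-k .$$

Thus $k=1$, and the cluster $c=c_1$ is balanced. Since there is no other cluster, $u$ is an outer solution in $K_{out}$. The image of $w$ is an inner solution in $K_{in}$. Its ray does not depend on $w$, because $u$ maps to zero and $P$ lies on one side of the line $\mathbf Ru$ in $\Pi$.

#### 3.2.2. From a cluster to a side

Let $c$ be balanced, with solutions $u\in K_{out}$ and $w'\in K_{in}$. By (G), the outer forms $b_e$ are independent on $V_{out}$. So $w'$ has a lift $w\in V$ on which they all vanish. Then every $b_e$ vanishes on both $u$ and $w$.

Each linear form in (2) is either positive at $u$, or vanishes on $V_{out}$ and is positive at $w$. At least one is of the second kind. Hence $u+\epsilon w\in P$ for small $\epsilon>0$, while $u\notin P$. So $u$ spans a side.

By the choice of $\theta$, the only cluster of $u$ is $c$. The two constructions are therefore inverse to each other.

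#### 3.2.3. Signs

Let $u$ span a side with cluster $c$, and let $w\in P$. Choose linear forms $\rho$ on $V$ and $\sigma$ on $V_{in}$ with $\rho(u)>0$ and $\sigma(w)>0$. Since $\sigma(u)=0$, we have $(\rho\wedge\sigma)(u,w)>0$.

The sign of the top form $\rho\wedge\sigma\wedge b_1\wedge\dots\wedge b_N$ thus depends only on the orientation of $\Pi$ given by $(u,w)$. It is opposite for the two sides. Write $b_{in}$ and $b_{out}$ for the products of the inner and the outer $b_e$. Then this form equals
$$\mathrm{sh}(c)\,(-1)^{\dim V_{in}}\,(\sigma\wedge b_{in})\wedge(\rho\wedge b_{out}).$$
The two factors in parentheses give the signs of the inner and the outer solution. It remains to compare $o$ with $o_{in}\wedge o_{out}$.

For an interior cluster, $\dim V_{in}$ is even and $o=o_{in}\wedge o_{out}$.

For a boundary cluster, $\dim V_{in}\equiv l+1\pmod 2$. The factors of (1) which belong to $c$ multiply to $\tau_{in}\wedge o_{in}$, and $\tau_{in}$ restricts to the position of the merged vertex. We move $o_{in}$ to the left past $dq_1,\dots,dq_i,\tau_{in}$ and get
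$$\tau\wedge o=(-1)^{(l+1)(i+1)}\,o_{in}\wedge\tau\wedge o_{out}.$$

In both cases $(-1)^{\dim V_{in}}\,o_{in}\wedge o_{out}=\varepsilon(c)\,o$.

Let $\#_{in}$ and $\#_{out}$ be the signed numbers of solution rays in $K_{in}$ and $K_{out}$. Since the signs of the sides add up to zero, for almost every $\theta$ we have
$$\sum_{c\ \mathrm{balanced}}\varepsilon(c)\,\mathrm{sh}(c)\,\#_{in}\,\#_{out}=0 .$$
The numbers $\#_{in}$ and $\#_{out}$ depend on disjoint sets of angles. Take the mean value over $\theta$ and apply 2.1. *Q.E.D.*

## 4. Universal formula

### 4.1. Weights

A *graph* of type $(n,m)$ is a sequence $\Gamma=(e_1,\dots,e_N)$ of edges $(s,t)$, where $s$ is of the first type and $t\ne s$. Repetitions are allowed. Put
$$\omega_{(s,t)}=\frac{d\arg(z_t-z_s)-d\arg(z_t-\bar z_s)}{2\pi},\qquad W_\Gamma=\int_{[K_{n,m}]}\omega_{e_1}\wedge\dots\wedge\omega_{e_N}.$$
The weight $W_\Gamma$ is zero unless $N=2n+m-2$. The integrand expands into $2^N$ forms of the kind treated in 2.1, so the integral converges absolutely.

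For a cluster $c$, let $\Gamma_c$ consist of the edges with both ends in $c$. Let $\Gamma/c$ consist of the other edges, with $c$ merged into one vertex. From now on, $\mathrm{sh}(c)$ is the sign of the shuffle which puts $\Gamma_c$ first.

**Lemma.** *If $\Gamma$ has $2n+m-3$ edges, then*
$$\sum_{c}\mathrm{sh}(c)\,W_{\Gamma/c}+\sum_{c=(S,i,l)}(-1)^{(l+1)(i+1)}\,\mathrm{sh}(c)\,W_{\Gamma_c}W_{\Gamma/c}=0. \tag{3}$$
*The first sum is over interior clusters of two vertices joined by exactly one edge. The second is over boundary clusters from which no edge goes out.*

**Proof:** Expand the forms $\omega_e$ and apply 3.2 to each term.

Let $c$ be interior. The reflected function of an edge of $\Gamma_c$ is outer, and it has constant argument on $K_{out}$. So only the terms in which all edges of $\Gamma_c$ are direct survive. For $|S|\ge3$ their inner integral vanishes by 2.2. For $|S|=2$ it is 1 if $\Gamma_c$ has one edge, and 0 otherwise.

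Let $c$ be a boundary cluster. Both functions of an edge of $\Gamma_c$ are inner. If an edge goes out of $c$, its two functions agree on $V_{out}$, and the corresponding terms cancel. If no edge goes out, the terms add up to $W_{\Gamma_c}W_{\Gamma/c}$. *Q.E.D.*

### 4.2. Operators associated with graphs

Let $\Lambda$ be any test algebra, possibly infinite-dimensional. We consider polyvector fields and polydifferential operators with coefficients in $\Lambda[[y_1,\dots,y_d]]$. A polyvector field of Lie degree 1 is an element $\gamma\in\Lambda[[y]][\psi]$ of degree 2.

Take a copy $y^{(v)}$ of the variables $y$ for each vertex, and a copy $\psi^{(s)}$ of $\psi$ for each vertex of the first type. Using left derivatives, put
$$\Delta_{(s,t)}=-\sum_\nu\frac{\partial}{\partial\psi^{(s)}_\nu}\frac{\partial}{\partial y^{(t)}_\nu},\qquad \Delta_\Gamma=\Delta_{e_N}\cdots\Delta_{e_1}.$$
The operators $\Delta_e$ anticommute with each other and with $d_\Lambda$. Let $\langle\,\cdot\,\rangle$ denote the substitution $y^{(v)}=y$, $\psi^{(s)}=0$. For $f_1,\dots,f_m\in\mathbf R[[y]]$ put
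$$G_n=\gamma^{(1)}\cdots\gamma^{(n)}f_1^{(\bar1)}\cdots f_m^{(\bar m)},$$
$$M(f_1,\dots,f_m)=\sum_n\ \sum_\Gamma\frac{W_\Gamma}{n!\,N!}\,\langle\Delta_\Gamma G_n\rangle . \tag{4}$$
Here $\Gamma$ runs over the graphs of type $(n,m)$ with $N=2n+m-2\ge0$ edges.

Only finitely many graphs contribute, since $\Lambda$ is nilpotent and $\Delta_\Gamma=0$ for $N>nd$. The component of $M$ with $m$ arguments has coefficients of degree $2-m$, so $M$ has Lie degree 1.

The term $n=0$ is $\mu$. For $n=1$ only the $m!$ orderings of $((1,\bar1),\dots,(1,\bar m))$ contribute, and they contribute equally. Fix $z_1=\sqrt{-1}$. Then $[K_{1,m}]$ is the region $q_1<\dots<q_m$ with its usual orientation. Each $\omega_{(1,\bar a)}$ is the probability density $dq_a/\pi(1+q_a^2)$, so the weight is $1/m!$. The $m$ minus signs in $\Delta_\Gamma$ cancel against the sign from passing a coefficient of degree $2-m$. Hence the term $n=1$ is $\mathrm{hkr}(\gamma)$.

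Put $U(\gamma)=M-\mu$. This expression does not involve $d_\Lambda$, is natural in the graded algebra $\Lambda$, and commutes with linear changes of the coordinates $y$.

### 4.3. The theorem for the formal affine space

**Theorem.** *If $\gamma$ is an MC element, then so is $U(\gamma)$.*

**Proof:** Since $\gamma$ is even, its right and left $\psi$-derivatives differ by a sign. So its MC equation reads
$$d_\Lambda\gamma=\sum_\nu\partial_{\psi_\nu}\gamma\cdot\partial_{y_\nu}\gamma. \tag{5}$$

The MC equation for $U(\gamma)$ is $d_\Lambda M+M\circ M=0$. When an element of $\Lambda[[y]]$ is substituted into $M$, let us write its coefficients to the left of those of $M$. The outer $M$ in $M\circ M$ has degree 1, so moving a coefficient of degree $2-l$ past it gives $(-1)^l$. The equation to be proved is therefore
$$d_\Lambda M(f_1,\dots,f_m)=\sum_{i+l+j=m}(-1)^{(l+1)(j+1)}M\bigl(f_1,\dots,f_i,M(f_{i+1},\dots,f_{i+l}),\dots,f_m\bigr). \tag{6}$$

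Multiply (3) by $\langle\Delta_\Gamma G_n\rangle/n!\,N!$, where now $N=2n+m-3$, and sum over $\Gamma$ and $n$. Consider the terms belonging to a cluster $c$.

The sign $\mathrm{sh}(c)$ reorders $\Delta_\Gamma$ so that $\Delta_{\Gamma_c}$ acts first. The sum over shuffles turns $1/N!$ into the corresponding factors for $\Gamma_c$ and $\Gamma/c$. With these two graphs fixed, we sum over all ways to attach the edges of $\Gamma/c$ to the vertices of $c$. By the Leibniz rule, this amounts to identifying the variables of $c$ and then applying $\Delta_{\Gamma/c}$.

*Interior clusters.* There are $n(n-1)$ choices of the single edge $(s,t)$ of $\Gamma_c$. By (5), identifying the variables in $\Delta_{(s,t)}\gamma^{(s)}\gamma^{(t)}$ gives $-d_\Lambda\gamma$. The factor $n(n-1)/n!$ equals $(n-1)/(n-1)!$. So we obtain the term of (4) with $n-1$ vertices of the first type, with $G_{n-1}$ replaced by $-d_\Lambda G_{n-1}$. The operator $\Delta_{\Gamma/c}$ has the parity of $m$. Thus the total contribution is
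$$-(-1)^m\,d_\Lambda M(f_1,\dots,f_m).$$

*Boundary clusters.* Fix $i$ and $l$, and put $j=m-i-l$. The choice of $S$ turns $1/n!$ into $1/|S|!\,(n-|S|)!$. The sum over $|S|$ and $\Gamma_c$ then places $M(f_{i+1},\dots,f_{i+l})$ at the merged vertex, and the sum over $\Gamma/c$ gives the outer $M$. The inner coefficients have parity $l$, and they must be moved to the left of $\Delta_{\Gamma/c}$, which has parity $i+j+1$. The exponent of the total sign is
$$(l+1)(i+1)+l(i+j+1)\equiv m+(l+1)(j+1)\pmod2 .$$
So the total contribution is $(-1)^m$ times the right-hand side of (6).

The two contributions add up to zero, which proves (6). *Q.E.D.*

### 4.4. Vector fields

**Lemma.** *Let $\xi=\sum\xi_\nu(y)\psi_\nu$ have degree 2. Then $U(\xi)=\xi$. If the $\xi_\nu$ are linear in $y$, then $U(\gamma+\xi)=U(\gamma)+\xi$ for every $\gamma$ of degree 2.*

**Proof:** We must show that certain terms of (4) with $n\ge2$ vanish. In a non-zero term, a vertex carrying $\xi$ has exactly one outgoing edge. If all $n$ vertices carry $\xi$, there are $n$ edges, so one of these vertices has at most one incoming edge. If $\xi$ is linear, every vertex carrying it has at most one incoming edge.

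It is therefore enough to show that $W_\Gamma=0$ if $n\ge2$ and some vertex has one outgoing edge and at most one incoming edge. Let $z$ be its position. Fix another vertex of the first type at $\sqrt{-1}$, and integrate over $z$ first.

If there is no incoming edge, only one factor depends on $z$, and the top form is zero. Otherwise we integrate over the upper half-plane a multiple of
$$\eta=\bigl(d\arg(z-a)-d\arg(z-\bar a)\bigr)\wedge\bigl(d\arg(z-b)+d\arg(z-\bar b)\bigr),$$
where $a$ and $b$ are the positions of the other ends of the two edges. Complex conjugation reverses both the sign of $\eta$ and the orientation. So the integral is $\frac12\int_{\mathbf C}\eta$, which vanishes by 2.2 with $r=1$. *Q.E.D.*

## 5. General manifolds

### 5.1. Jets

Let $\mathbf D$ be the space of differential forms on $X$ with values in infinite jets of polydifferential operators of bounded order. Jets carry a canonical flat connection $\nabla$, for which the jet $J(s)$ of every section $s$ is horizontal. With the differential $\nabla+\delta$, the space $\mathbf D$ is a dg Lie algebra, and $J$ embeds $D_{poly}(X)$ as a dg Lie subalgebra.

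Choose a Riemannian metric. A frame of $T_X$ over an open set $O$ gives charts $\varphi_x(y)=\exp_x(y)$ centered at the points $x\in O$. In these charts, jets become polyvector fields and operators with coefficients in $C^\infty(O)[[y]]$. The jet $J(s)$ is the Taylor series of $\varphi_x^*s$. By the chain rule,
$$\nabla=d_X+[B,\cdot\,],\qquad B=-(\partial\varphi/\partial y)^{-1}d_X\varphi .$$
Here $B$ is a 1-form on $O$ with values in formal vector fields.

We have $d_XB+\frac12[B,B]=0$. Indeed, this 2-form with values in vector fields annihilates $J(f)$ for every function $f$. A change of frame acts on jets by a linear substitution in $y$ depending on $x$. It acts on $B$ by the same substitution, followed by the addition of a 1-form with values in linear vector fields.

### 5.2. A morphism from $T_{poly}(X)$ to $\mathbf D$

Let $\Lambda$ be a finite-dimensional test algebra, and let $\gamma$ be an MC element of $\Lambda\otimes T_{poly}(X)$. Then $B+J\gamma$ is an MC element in the sense of 4.2, for the test algebra
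$$\Lambda'=\bigl(\Lambda\otimes\Omega(O)\bigr)\oplus\Omega^{>0}(O).$$
Put
$$\Phi(\gamma)=U(B+J\gamma)-B .$$

By 4.4 we have $U(B)=B$, so $\Phi(\gamma)$ has coefficients in $\Lambda\otimes\Omega(O)$. By 4.3 both $B+\Phi(\gamma)$ and $B$ are MC elements. Subtracting their equations gives the MC equation for $\Phi(\gamma)$, with the differential $d_\Lambda+\nabla+\delta$.

The formula for $U$ is pointwise in $x$ and commutes with linear substitutions. Together with the second part of 4.4, this shows that $\Phi(\gamma)$ does not depend on the frame. Its order and its number of arguments are bounded in terms of $\Lambda$ and $d$ alone.

Thus $\Phi(\gamma)$ is an MC element of $\Lambda\otimes\mathbf D$, natural in $\Lambda$. If $\Lambda^2=0$, its component of form degree 0 is $J(\mathrm{hkr}\,\gamma)$.

### 5.3. Return to $D_{poly}(X)$

Define $\pi:\mathbf D\to D_{poly}(X)$ by taking the component of form degree 0 and evaluating each jet at its base point. Since $\delta$ is $C^\infty(X)$-linear, $\pi$ is a map of complexes. Clearly $\pi J=\mathrm{id}$.

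**Lemma 1.** *The kernel of $\pi$ is acyclic.*

**Proof:** Let $E$ be the vector bundle of operators with a given number of arguments and a given bound on the order. Filter the forms with values in jets of $E$ by the sum $w$ of the form degree and the order of vanishing of the jet. This filtration is complete and is preserved by $\nabla$. The kernel of $\pi$ is the part $w\ge1$.

The graded piece of index $w$ is $\bigoplus_{a+b=w}\Gamma(\wedge^aT_X^*\otimes\mathrm{Sym}^bT_X^*\otimes E)$. On it $\nabla$ induces the Koszul differential $-\sum dx_\nu\,\partial/\partial y_\nu$. For $w\ge1$ this has the contracting homotopy $-\frac1w\sum y_\nu\,\iota_{\partial/\partial x_\nu}$.

Taking the union over the bounds on the order, we see that $\ker\pi$ is acyclic for $\nabla$. The form degree is bounded, so it is also acyclic for $\nabla+\delta$. *Q.E.D.*

**Lemma 2.** *Let $\mathfrak h\subset\mathfrak g$ be a dg Lie subalgebra, and let $\pi:\mathfrak g\to\mathfrak h$ be a retraction of complexes with acyclic kernel. Then there is an $L_\infty$-morphism $\mathcal P:\mathfrak g\to\mathfrak h$ with $\mathcal P_1=\pi$.*

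**Proof:** Choose $H:\mathfrak g\to\mathfrak g$ of degree $-1$, vanishing on $\mathfrak h$, with $dH+Hd=1-\pi$. For an MC element $x$ of $\Lambda\otimes\mathfrak g$, let $R(x)$ be its gauge transform by $\exp(Hx)$:
$$R(x)=x+\sum_{k\ge0}\frac{(\mathrm{ad}\,Hx)^k}{(k+1)!}\bigl([Hx,x]-dHx\bigr).$$
This is again an MC element.

Suppose that $x\equiv\pi x$ modulo the ideal $\Lambda^r$, which is true for $r=1$. Then $Hx\equiv0$ modulo $\Lambda^r$. Modulo $\Lambda^{r+1}$ we therefore have
$$R(x)\equiv x-dHx=\pi x+Hdx=\pi x-\tfrac12H[x,x]\equiv\pi x-\tfrac12H[\pi x,\pi x]=\pi x .$$
In particular $R(x)\equiv\pi R(x)$ modulo $\Lambda^{r+1}$.

After finitely many steps the iterates of $R$ thus reach $\Lambda\otimes\mathfrak h$, where $R$ is the identity. Let $\mathcal P(x)$ be their final value. It is natural in $\Lambda$, and it equals $\pi x$ if $\Lambda^2=0$. *Q.E.D.*

Apply Lemma 2 to $D_{poly}(X)\subset\mathbf D$, and put
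$$\mathcal U(\gamma)=\mathcal P(\Phi(\gamma)).$$
By 1.2 this is an $L_\infty$-morphism from $T_{poly}(X)$ to $D_{poly}(X)$. Its linear part is $\pi J\,\mathrm{hkr}=\mathrm{hkr}$.

### 5.4. End of the proof

It remains to recall the classical reason why $\mathrm{hkr}$ is a quasi-isomorphism. The charts $\varphi_x$ identify $D_{poly}(X)$ with the direct sum over $m$ and $w$ of the sections of the degree $w$ part of $(\mathrm{Sym}\,T_X)^{\otimes m}$. The differential acts fiberwise and preserves $w$.

Each fiber is the graded dual of the bar complex computing $\mathrm{Tor}^{\mathbf R[y]}(\mathbf R,\mathbf R)$. By the Koszul resolution, its cohomology for a given $w$ lies in $m=w$ and has dimension $\binom dw$.

The image of $\mathrm{hkr}$ consists of skew-symmetric cocycles. Skew-symmetrization kills coboundaries, because $\mu$ is commutative. So $\mathrm{hkr}$ is injective on the cohomology of each fiber, and hence bijective by the dimension count. For each $w$ its cone is a fiberwise exact complex of vector bundles of finite rank, bounded below. Such a complex splits, so it is exact on sections. This proves the theorem of 1.3. *Q.E.D.*

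### 5.5. Star-products

Let $\alpha$ be a Poisson structure. Apply $\mathcal U$ to $\hbar\alpha$, with the test algebras $\hbar\mathbf R[\hbar]/\hbar^r\mathbf R[\hbar]$ for all $r$. We obtain an associative product $\mu+\hbar\,\mathrm{hkr}(\alpha)+\cdots$ on $C^\infty(X)[[\hbar]]$.

A general theorem of deformation theory says that an $L_\infty$-quasi-isomorphism $\mathfrak g\to\mathfrak h$ induces a bijection between the gauge classes of MC elements of $\hbar\mathfrak g[[\hbar]]$ and of $\hbar\mathfrak h[[\hbar]]$ (see [Y]). Applied to $\mathcal U$, it gives the classification of [Ko1, 1.3]: star-products up to gauge equivalence correspond bijectively to formal Poisson structures up to formal diffeomorphisms.
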